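\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\numbered}[1]{\medskip\noindent\refstepcounter{theorem}{\bf #1 \thetheorem.} }
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{\bf Aperiodic Cantor systems and their $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the crossed products of all aperiodic homeomorphisms of zero-dimensional compact metric spaces. Two such $C^*$-algebras are isomorphic if and only if some homeomorphism matches the invariant open sets and the integer coboundaries of the two systems, with a linear correspondence of transfer functions that respects these sets. For systems with finitely many invariant clopen sets, we show that the ordered $K_0$-groups of the ideals form a complete invariant, and that isomorphism amounts to approximate conjugacy in the topological full groups. This case includes transitive systems, systems of finite rank and aperiodic substitutional systems. An example shows that $K_0$ does not suffice in general. The results extend the $C^*$-algebraic classification theorem of Giordano, Putnam and Skau from minimal to aperiodic systems.
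\end{abstract}

\section{Introduction}

Two theorems underlie the theory of Cantor minimal systems. Herman, Putnam and Skau \cite{HPS} represented every such system as the Vershik map of a Bratteli diagram. Giordano, Putnam and Skau \cite{GPS95} proved that two such systems have isomorphic crossed products exactly when their dimension groups agree, and that this is also equivalent to strong orbit equivalence. Lin and Matui \cite{LM} later added a characterization by approximate conjugacy.

Bezuglyi, Kwiatkowski and Medynets \cite{BKM} asked how much of this theory depends on minimality. Bratteli--Vershik models survive for all aperiodic systems \cite{Me}, and the stationary ones are related in \cite{BKM} to non-primitive substitutions. The classification of crossed products has been harder to extend. In the minimal case it rests on Putnam's theorem \cite{Pu} that the algebra is an inductive limit of circle algebras, and on Elliott's classification of such limits \cite{El}. Herstedt \cite{He} carried this method to fiberwise essentially minimal systems. The method stops as soon as two minimal sets cannot be separated by an invariant clopen set: the algebra then has non-zero index maps and stable rank two \cite{Po,BNS}, and it may even be infinite \cite{Pi}. Bezuglyi, Niu and Sun \cite{BNS} studied the $K$-theory of these algebras when there are finitely many minimal sets. As far as we know, no classification was available even for that class.

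The goal of this paper is to classify the crossed products of all aperiodic systems. By a {\it system} $(X,T)$ we mean a homeomorphism without periodic points of a non-empty zero-dimensional compact metric space; isolated points are allowed. We write $A_T=C(X)\rtimes_T\Z$. For an open set $U$, let $C_c(U)$ be the group of functions in $C(X,\Z)$ that vanish outside $U$. Put
$$\partial_Tf=f-f\circ T^{-1}.$$

\numbered{Definition}\label{def:cob}
A {\it coboundary equivalence} from $(X,T)$ to $(Y,S)$ consists of a homeomorphism $h:X\to Y$ and a group isomorphism $G:C(X,\Z)\to C(Y,\Z)$ such that

(i) an open set $U$ is $T$-invariant if and only if $hU$ is $S$-invariant;

(ii) $G(C_c(U))=C_c(hU)$ for every invariant open set $U$;

(iii) $\partial_S(Gf)=(\partial_Tf)\circ h^{-1}$ for every $f\in C(X,\Z)$.

\begin{theorem}\label{thm:A}
Two systems $(X,T)$ and $(Y,S)$ are coboundary equivalent if and only if $A_T\cong A_S$.
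\end{theorem}

Under a mild hypothesis the map $G$ exists automatically, and the invariant becomes $K$-theoretic. Denote by $[[T]]$ the topological full group of $T$. Denote by $V(T)$ the {\it type monoid}, that is, the monoid of non-negative functions in $C(X,\Z)$ modulo equidecomposability (Definition \ref{def:type}).

\begin{theorem}\label{thm:B}
Suppose that $(X,T)$ and $(Y,S)$ have only finitely many invariant clopen sets. The following are equivalent.

{\rm(1)} $A_T\cong A_S$.

{\rm(2)} There are an isomorphism $I\mapsto I'$ between the ideal lattices of $A_T$ and $A_S$, and isomorphisms $K_0(I)\to K_0(I')$ which match the positive cones, commute with the maps induced by inclusions, and take $[1]$ to $[1]$.

{\rm(3)} There is an isomorphism $V(T)\to V(S)$ which takes $[1]$ to $[1]$.

{\rm(4)} Some homeomorphism $h:X\to Y$ matches the invariant open sets and carries $\partial_TC_c(U)$ onto $\partial_SC_c(hU)$ for each of them.

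{\rm(5)} After $S$ is replaced by its inverse on a suitable invariant clopen set, there is a homeomorphism $h:X\to Y$ such that $hTh^{-1}$ is a uniform limit of maps $\gamma S\gamma^{-1}$, $\gamma\in[[S]]$, and $h^{-1}Sh$ is a uniform limit of maps $\gamma T\gamma^{-1}$, $\gamma\in[[T]]$.
\end{theorem}

For minimal systems, (2) is the isomorphism of dimension groups. The hypothesis of Theorem \ref{thm:B} holds for every system with a dense orbit, however many minimal sets it has. It also holds for the finite rank systems and the substitutional systems of \cite{BKM}. We do not treat strong orbit equivalence of non-minimal systems.

The proofs use no classification theorem for $C^*$-algebras, but they draw on several earlier ideas. The flows of Section \ref{sec:pre} refine the index map of \cite{GPS99}, and Lemma \ref{lem:two} is a form of the factorization used there. The back-and-forth construction in Section \ref{sec:nec} follows Krieger \cite{Kr}. Eulerian walks were used to order Bratteli diagrams by Bezuglyi and Yassawi \cite{BY}. The perturbation along a tower in Section \ref{sec:suf} is Berg's technique \cite{Be}, as applied by Putnam \cite{Pu}.

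\medskip\noindent The sections are arranged as follows.

\medskip\noindent{\it Section \ref{sec:pre}: Coboundaries and flows.} We realize coboundaries by matchings along orbits and prove a positivity criterion in terms of invariant Radon measures.

\medskip\noindent{\it Section \ref{sec:nec}: From crossed products to coboundaries.} We extract a coboundary equivalence from an isomorphism of crossed products by comparing the two Toeplitz extensions.

\medskip\noindent{\it Section \ref{sec:app}: Approximate conjugacy in the full group.} Given a coboundary equivalence, we reorder the orbits of $S$ so that they imitate those of $T$, with flows prescribed by $G$.

\medskip\noindent{\it Section \ref{sec:suf}: From coboundaries to crossed products.} We show that two approximations with equal flows are nearly unitarily equivalent, and we finish the proof of Theorem \ref{thm:A}.

\medskip\noindent{\it Section \ref{sec:fin}: Type monoids vs.\ crossed products.} We prove Theorem \ref{thm:B}, apply it to substitutional systems, and show that its hypothesis cannot be dropped.

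\section{Coboundaries and Flows}\label{sec:pre}

Fix a system $(X,T)$ and write $\partial=\partial_T$. Every orbit is ordered by $x<Tx$, and distances along an orbit are counted in steps of $T$. For $f\in C(X,\Z)$, let $U(f)$ be the smallest invariant open set containing the support of $f$. For a clopen set $P$ put $U(P)=U(1_P)$. For an invariant open set $U$ put
$$K^0(U)=C_c(U)/\partial C_c(U).$$
The positive cone of this group consists of the classes of non-negative functions.

We call a construction on orbits {\it local} if what it does at $x$ depends only on the values of finitely many locally constant functions at points within a bounded distance of $x$. Local constructions produce clopen sets and continuous functions.

A {\it section} is a clopen set which meets every orbit. By compactness, the return times to a section are bounded. The next lemma is standard; compare \cite{BDM}.

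\begin{lemma}\label{lem:sec}
Let $N\geq1$. Every open set $O$ which meets all minimal sets contains a section whose return times are at least $N$.
\end{lemma}
\pf Every orbit closure contains a minimal set, so $O$ meets every orbit. By compactness and aperiodicity, there are clopen sets $O_1,\dots,O_m\subseteq O$ whose union meets every orbit and which satisfy $O_i\cap T^nO_i=\emptyset$ for $0<n<N$. Put $B_1=O_1$ and
$$B_{i+1}=B_i\cup\Big(O_{i+1}\setminus\bigcup_{|n|<N}T^nB_i\Big).$$
Then $B_m$ is the required section. \ep

\numbered{Definition}
The group $[[T]]$ consists of the homeomorphisms $\varphi(x)=T^{n(x)}x$ with $n$ continuous. We picture $\varphi$ as a family of arrows $x\to\varphi x$. For a clopen set $P$, the {\it flow} of $\varphi$ from $P$ is the function
$$F_\varphi(P)(y)=|\{x\in P: x\leq y<\varphi x\}|-|\{x\in P:\varphi x\leq y<x\}|,$$
where $x$ runs over the orbit of $y$. It is the net number of arrows from $P$ which cross the gap between $y$ and $Ty$. We write $F^T_\varphi$ when the reference map has to be shown.

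\medskip The flow is additive in $P$, and
\begin{equation}\label{eq:flow}
\partial F_\varphi(P)=1_P-1_{\varphi P},\quad F_T(P)=1_P,\quad F_{\psi\varphi}(P)=F_\varphi(P)+F_\psi(\varphi P).
\end{equation}

\numbered{Definition}\label{def:type}
Non-negative functions $f,g\in C(X,\Z)$ are {\it equidecomposable}, written $f\sim g$, if $f=\sum_i1_{P_i}$ and $g=\sum_i1_{T^{n_i}P_i}$ for finitely many clopen sets $P_i$ and integers $n_i$. The classes form the type monoid $V(T)$ under addition.

\begin{lemma}\label{lem:match}
Let $f_1,\dots,f_m,g\in C(X,\Z)$ be non-negative, and let $f=\sum_jf_j$. Suppose that $U(f)=U(g)=U$ and $f-g=\partial k$ with $k\in C_c(U)$. Then there are decompositions $g=\sum_jg_j$ and $k=\sum_jk_j$ such that
$$g_j\sim f_j,\qquad k_j\in C_c(U(f_j)),\qquad f_j-g_j=\partial k_j.$$
\end{lemma}
\pf Fix $x$. Choose integers $a_n$, $n\in\Z$, with $a_n-a_{n-1}=f(T^nx)$, and put $b_n=a_n-k(T^nx)$. Then $b_n-b_{n-1}=g(T^nx)$. Number the units of $f$ at $T^nx$ by the integers in $(a_{n-1},a_n]$, and the units of $g$ at $T^nx$ by the integers in $(b_{n-1},b_n]$. Match units with equal numbers.

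We check that every unit has a partner at bounded distance. By compactness, there is $L_0$ such that every point of the support of $k$ lies within distance $L_0$ of the support of $f$ and of the support of $g$. Put $c=\max|k|$ and $L=(c+1)(2L_0+1)$. Suppose that $b_{n+L}<a_n$. Then $k(T^ix)>0$ for $n\leq i\leq n+L$, so $g(T^ix)>0$ for at least $c+1$ values of $i$ in $(n,n+L]$. This gives $b_{n+L}\geq b_n+c+1>a_n$, a contradiction. Hence $b_{n+L}\geq a_n$ for all $n$, and in the same way $a_{n+L}\geq b_n$. So every unit has a partner within distance $L$.

The matching does not depend on the choice of $a_0$, and it is local. The net number of units of $f$ that it carries across the gap after $T^nx$ is $a_n-b_n=k(T^nx)$.

At each point $y$, give colour $1$ to the first $f_1(y)$ units of $f$, colour $2$ to the next $f_2(y)$ units, and so on. Let $g_j$ count the units of $g$ whose partners have colour $j$. Let $k_j$ be the net number of units of colour $j$ which cross a gap. These functions have the required properties. \ep

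\begin{corollary}\label{cor:type}
For non-negative $f,g$, we have $f\sim g$ if and only if $U(f)=U(g)$ and $[f]=[g]$ in $K^0(U(f))$. If $[1_P]=v_1+\dots+v_m$ in $V(T)$, then $P$ has a clopen partition whose members have classes $v_1,\dots,v_m$.
\end{corollary}
\pf If $f\sim g$, then $U(f)=U(g)$, and $f-g$ is a sum of functions $1_Q-1_{T^nQ}\in\partial C_c(U(f))$. The remaining assertions follow from Lemma \ref{lem:match}. \ep

\begin{lemma}\label{lem:pos}
Let $K$ be clopen, $U=U(K)$ and $f\in C_c(U)$. Suppose that $\mu(f)>0$ for every non-zero invariant Radon measure $\mu$ on $U$. Then $[f]=[f']$ in $K^0(U)$ for some $f'\geq0$ with $U(f')=U$.
\end{lemma}
\pf (1) After translating pieces of $f$, we may assume that $f$ is supported in $K$. We claim that there is $L$ such that $f$ has positive sum on each finite orbit segment $J$ of either of the following kinds:

(a) $J$ contains at least $L$ points of $K$;

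(b) $J$ meets $K$, and no point of $K\setminus J$ lies within distance $L$ of $J$.

Otherwise take, for each $L$, such a segment $J_L$ with non-positive sum. In case (b), lengthen it by $\lfloor L/2\rfloor$ points at each end. Let $\mu_L$ be the counting measure of $J_L$ divided by $|J_L\cap K|$.

A compact open set $K'\subseteq U$ is covered by finitely many translates of $K$, so the numbers $\mu_L(K')$ are bounded. In case (a) we have $|\mu_L(K')-\mu_L(TK')|\leq1/L$. In case (b) this difference is zero for large $L$, because the ends of $J_L$ are far from $K$. A subsequence therefore converges on all compact open subsets of $U$. The limit is an invariant Radon measure with $\mu(K)=1$ and $\mu(f)\leq0$. This proves the claim.

(2) Split the points of $K$ on each orbit into {\it clusters}, the maximal sets in which consecutive points are at distance at most $L$. Take a section $B$ with return times at least $2L^2$. Cut a cluster between consecutive points $x<x'$ if $[x,x')$ meets $B$ and the cluster has at least $L$ points on each side of the cut.

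This rule is local, and the resulting pieces have bounded diameter. Each piece is a whole cluster or has at least $L$ points. By (1), the sum of $f$ over each piece is positive. Let $f'$ equal this sum at the first point of the piece and vanish elsewhere. Then $f'-f\in\partial C_c(U)$ and $U(f')=U$. \ep

We end the section by normalizing coboundary equivalences.

\begin{lemma}\label{lem:sign}
Let $(h,G)$ be a coboundary equivalence from $(X,T)$ to $(Y,S)$. Then $\varepsilon=G1$ is $S$-invariant and takes the values $\pm1$. Let $\widetilde S$ equal $S^{-1}$ where $\varepsilon=-1$ and $S$ elsewhere. Then there is a coboundary equivalence $(h,\widetilde G)$ from $T$ to $\widetilde S$ with $\widetilde G1=1$.
\end{lemma}
\pf By (iii), $G$ maps the $T$-invariant functions onto the $S$-invariant ones. If $W$ is invariant and clopen, then (ii), applied to $W$ and to its complement, gives $G1_W=\varepsilon1_{hW}$. So $Gf=\varepsilon\cdot(f\circ h^{-1})$ for all invariant $f$. The function $1$ has this form, whence $\varepsilon=\pm1$. Put $\widetilde Gf=Gf$ where $\varepsilon=1$, and $\widetilde Gf=-(Gf)\circ S^{-1}$ where $\varepsilon=-1$. Then $\partial_{\widetilde S}\widetilde Gf=\partial_SGf$ and $\widetilde G1=1$. \ep

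The maps $S$ and $\widetilde S$ have the same full group, the same type monoid and the same crossed product.

\section{From Crossed Products to Coboundaries}\label{sec:nec}

The algebra $A_T$ is generated by $C(X)$ and a unitary $u$ with $ufu^*=f\circ T^{-1}$. We use two known facts about it.

\medskip (K1) Since $T$ is aperiodic, $U\mapsto I_U=C_0(U)\rtimes\Z$ is an isomorphism from the lattice of invariant open sets onto the lattice of closed ideals of $A_T$; see \cite{Si}. The projection $1_P$ generates the ideal $I_{U(P)}$.

(K2) The Toeplitz extension of Pimsner and Voiculescu \cite{PV} is an exact sequence
$$0\to C(X)\otimes\cK\to\cT(X)\stackrel{q}{\to}A_T\to0,$$
where $\cK$ denotes the compact operators. It is natural under restriction to closed invariant sets. The algebra $\cT(X)$ contains $C(X)$ unitally, $q$ is the identity on $C(X)$, and the inclusion of $C(X)$ induces an isomorphism in $K$-theory. If the extension is formed with $u^*$, then its first arrow induces $\partial$ on $K_0=C(X,\Z)$.

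\medskip Let $\cT_U$ be the kernel of $\cT(X)\to\cT(X\setminus U)$. It is an extension of $I_U$ by $C_0(U)\otimes\cK$. By the five lemma,
$$K_0(\cT_U)=C_c(U),\qquad K_1(\cT_U)=0.$$
The inclusion of $C_0(U)\otimes\cK$ induces $\partial$ on $C_c(U)$, and so $K_0(I_U)=K^0(U)$. These identifications are compatible with inclusions of invariant open sets.

\begin{lemma}\label{lem:proj}
Suppose that a projection $p\in M_n(A_T)$ generates the ideal $I_U$. Then its class in $K_0(I_U)$ equals $[f]$ for some $f\geq0$ with $U(f)=U$.
\end{lemma}
\pf Let $K_i$ be compact open sets increasing to $U$. The ideals $I_{U(K_i)}$ have dense union in $I_U$, so $p$ lies in the matrices over one of them. Thus $U=U(K)$ for a clopen set $K$. Write $[p]=[f_0]$ with $f_0\in C_c(U)$.

Let $\mu$ be a non-zero invariant Radon measure on $U$. Composed with the conditional expectation onto $C(X)$, it gives compatible bounded traces on the corners $1_{K_i}A_T1_{K_i}$. These induce the homomorphism $[f]\mapsto\mu(f)$ on $K_0(I_U)$, which is therefore non-negative on classes of projections. Since $p$ generates $I_U$, the projection $1_K$ is subequivalent to a sum of $m$ copies of $p$ for some $m$. Hence $m\mu(f_0)\geq\mu(K)>0$, and Lemma \ref{lem:pos} applies. \ep

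\begin{theorem}\label{thm:nec}
If $A_T\cong A_S$, then $(X,T)$ and $(Y,S)$ are coboundary equivalent.
\end{theorem}
\pf Let $\Phi:A_T\to A_S$ be an isomorphism. By (K1), there is a lattice isomorphism $\theta$ between the invariant open sets such that $\Phi(I_U)=I_{\theta U}$.

(1) {\it Comparison of the Toeplitz extensions.} Put
$$E_U=\{(t,t')\in\cT_U\oplus\cT_{\theta U}:\Phi(q(t))=q(t')\},\qquad\cE(U)=K_0(E_U).$$
The first coordinate maps $E_U$ onto $\cT_U$ with kernel $C_0(\theta U)\otimes\cK$. The $K_1$-groups of this quotient and of this kernel vanish. The same is true for the second coordinate. We obtain two exact sequences, natural in $U$:
$$0\to C_c(\theta U)\stackrel{i_S}{\longrightarrow}\cE(U)\stackrel{p_T}{\longrightarrow}C_c(U)\to0,$$
$$0\to C_c(U)\stackrel{i_T}{\longrightarrow}\cE(U)\stackrel{p_S}{\longrightarrow}C_c(\theta U)\to0.$$
They satisfy $p_Ti_T=\partial_T$ and $p_Si_S=\partial_S$. Also $\Phi_*[p_Te]=[p_Se]$ in $K^0(\theta U)$ for all $e\in\cE(U)$. By exactness, the maps $\cE(U)\to\cE(X)$ are injective, and we regard them as inclusions.

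(2) {\it Refinement.} Call $(P,Q,e)$ a {\it matched triple} if $P\subseteq X$ and $Q\subseteq Y$ are non-empty clopen sets and
$$U(Q)=\theta U(P),\qquad e\in\cE(U(P)),\qquad p_Te=1_P,\qquad p_Se=1_Q.$$
The class of the unit of $E_X$ gives a matched triple $(X,Y,[1])$.

Let $(P,Q,e)$ be matched, and let $P=\bigsqcup_jP_j$ be a partition into non-empty clopen sets. We claim that there are matched triples $(P_j,Q_j,e_j)$ with $Q=\bigsqcup_jQ_j$ and $e=\sum_je_j$.

Put $U_j=U(P_j)$, and choose $e_j'\in\cE(U_j)$ with $p_Te_j'=1_{P_j}$. The function $p_Se_j'$ represents the projection $\Phi(1_{P_j})$, which generates $I_{\theta U_j}$. By Lemma \ref{lem:proj}, after adding an element of $i_S(C_c(\theta U_j))$ to $e_j'$, we may assume that $f_j=p_Se_j'$ is non-negative and that $U(f_j)=\theta U_j$.

The element $\sum_je_j'-e$ of $\cE(U(P))$ lies in the kernel of $p_T$. So it equals $i_S(k)$ for some $k\in C_c(U(Q))$. Applying $p_S$ gives $\sum_jf_j-1_Q=\partial_Sk$. Lemma \ref{lem:match} now provides a partition $Q=\bigsqcup_jQ_j$ and a decomposition $k=\sum_jk_j$ with
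$$U(Q_j)=\theta U_j,\qquad k_j\in C_c(\theta U_j),\qquad f_j-1_{Q_j}=\partial_Sk_j.$$
The elements $e_j=e_j'-i_S(k_j)$ prove the claim. By symmetry, the claim also holds for a prescribed partition of $Q$.

(3) {\it The homeomorphism.} Start with $(X,Y,[1])$ and apply (2) alternately in $X$ and in $Y$, so that every clopen set is eventually a union of atoms. We obtain an isomorphism between the Boolean algebras of clopen sets, and hence a homeomorphism $h:X\to Y$. We also obtain a homomorphism $s:C(X,\Z)\to\cE(X)$, given by $s(1_P)=e$ for each triple $(P,Q,e)$ that occurs. For all invariant open sets $U$ and all $f$, these maps satisfy
$$hU=\theta U,\qquad s(C_c(U))\subseteq\cE(U),\qquad p_Ts(f)=f,\qquad p_Ss(f)=f\circ h^{-1}.$$

(4) {\it The map $G$.} For $f\in C_c(U)$, the element $s(\partial_Tf)-i_T(f)$ of $\cE(U)$ lies in the kernel of $p_T$. So there is a unique $Gf\in C_c(hU)$ such that
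\begin{equation}\label{eq:G}
s(\partial_Tf)=i_T(f)+i_S(Gf).
\end{equation}
The map $G$ is additive, and applying $p_S$ gives $(\partial_Tf)\circ h^{-1}=\partial_SGf$.

Symmetrically, for $g\in C_c(hU)$ there is a unique $G'g\in C_c(U)$ such that $s((\partial_Sg)\circ h)=i_T(G'g)+i_S(g)$. Comparison with (\ref{eq:G}) shows that $G'$ is the inverse of $G$. Thus $(h,G)$ is a coboundary equivalence. \ep

\section{Approximate Conjugacy in the Full Group}\label{sec:app}

In this section $T$ and $S$ act on the same space $X$, and $(\mathrm{id},G)$ is a coboundary equivalence from $T$ to $S$ with $G1=1$. In particular, the two maps have the same closed invariant sets and the same minimal sets. Orbits, sections and distances refer to $S$.

\begin{theorem}\label{thm:app}
For every clopen partition $\cP$ of $X$ there is $\gamma\in[[S]]$ such that $S'=\gamma S\gamma^{-1}$ satisfies
$$S'P=TP\quad\mbox{and}\quad F^S_{S'}(P)=G1_P\qquad\mbox{for all }P\in\cP.$$
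\end{theorem}
\pf (1) {\it Labels.} Let $r(y)$ be the atom of $\cP$ containing $y$, and let $s(y)$ be the atom containing $T^{-1}y$. Label $y$ by the directed edge from $s(y)$ to $r(y)$. We shall reorder every orbit so that its labels form a walk.

For a closed invariant set $Z$, let $\Gamma(Z)$ be the graph formed by the labels of the points of $Z$. Its vertices are the atoms meeting $Z$. If $Z$ has a dense $S$-orbit, then $\Gamma(Z)$ is connected as an undirected graph. Indeed, otherwise $Z$ would split into two non-empty closed $T$-invariant sets, and these would be $S$-invariant as well.

Regard the atoms as the basis of $\Z^{\cP}$, and put
$$d(y)=r(y)-s(y),\qquad g(y)=\sum_{P\in\cP}(G1_P)(y)\,P.$$
The coefficients of $g(y)$ sum to $1$. Since $\partial_SG1_P=1_P-1_{TP}$, we have
$$g(y)-g(S^{-1}y)=d(y).$$

Call a subset of an orbit a {\it past} if it differs from a half-line $\{z:z\leq y\}$ by finitely many points. By the last identity, there is a unique way to extend $g$ to pasts so that
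\begin{equation}\label{eq:past}
g(\{z:z\leq y\})=g(y),\qquad g(\Pi\cup\{y\})=g(\Pi)+d(y)\quad\mbox{for }y\notin\Pi.
\end{equation}

(2) {\it Cutting the orbits.} Let $y$ belong to a minimal set $M$. If an atom $P$ misses $M$, then so does $U(P)$, and $G1_P$ vanishes on $M$. Thus $r(y)-g(y)$ is supported on the vertices of the connected graph $\Gamma(M)$, and its coefficients sum to zero. Therefore it is an integer combination of vectors $d(z)$ with $z\in M$.

Every label of $M$ occurs infinitely often on both sides of $y$. So we can add finitely many points to $\{z:z\leq y\}$, and remove finitely many points from it, to obtain a past $\Pi(y)$ with
$$g(\Pi(y))=r(y).$$
The same exponents of $S$ work for all points in a clopen neighbourhood of $y$.

These neighbourhoods together meet every orbit, so finitely many of them already do. Hence there is a section on which $\Pi(\cdot)$ is defined by a local rule. By Lemma \ref{lem:sec}, it contains a section $B$ so sparse that $\Pi(b)\subseteq\Pi(b^+)$ for all $b\in B$, where $b^+$ is the next point of $B$ on the orbit.

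The {\it blocks} $\Pi(b^+)\setminus\Pi(b)$ partition each orbit. By (\ref{eq:past}), the sum of $d$ over such a block is $r(b^+)-r(b)$. Consequently, the points of the block, viewed as edges, can be split into a walk from $r(b)$ to $r(b^+)$ and some closed walks. Choose such a splitting by a local rule. We call the first walk the {\it main walk} of $b$. It may be empty, in which case its only vertex is $r(b)$.

(3) {\it Absorbing the closed walks.} The labels on an orbit form the connected graph of its closure. So every closed walk is linked to a main walk by a finite chain of walks from the same orbit, in which consecutive walks share a vertex. Such a chain persists on nearby orbits. By compactness, there is $D$ such that a chain can always be found with at most $D$ steps, each step moving by at most $D$ blocks.

Call two walks on an orbit {\it adjacent} if they share a vertex and are at most $D$ blocks apart. The {\it depth} of a walk is its distance, in this adjacency graph, from the set of main walks. The depth is at most $D$, so it is determined locally. By a local rule, attach every closed walk to an adjacent walk of smaller depth.

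Let $J(b)$ consist of the points of the main walk of $b$ and of all closed walks attached to it, directly or through other walks. The sets $J(b)$ partition each orbit, and $J(b)$ lies within a bounded distance of $b$. The edges of $J(b)$, together with the vertex $r(b)$, form a connected multigraph, and the sum of $d$ over $J(b)$ is still $r(b^+)-r(b)$. By Euler's theorem, $J(b)$ can be ordered so that its labels form a single walk from $r(b)$ to $r(b^+)$, possibly empty. Choose this order by a local rule.

(4) {\it The new map.} List the ordered sets $J(b)$ one after another along each orbit. Let $S'y$ be the successor of $y$ in this list. Then $s(S'y)=r(y)$, which means that $S'P=TP$ for all $P\in\cP$.

Let $\Pi'(b)$ be the union of the sets $J(c)$ with $c<b$. It is a past. Let $n(b)$ be the number of points of $\Pi'(b)$ after $b$, minus the number of points $z\leq b$ outside $\Pi'(b)$. The segments $(S^{n(b)}b,\,S^{n(b^+)}b^+]$ partition the orbit, and the segment belonging to $b$ has exactly $|J(b)|$ points. Let $\gamma$ map it onto $J(b)$, preserving the orders. All these data are local, so $\gamma\in[[S]]$, and $S'=\gamma S\gamma^{-1}$.

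(5) {\it The flow.} Give the arrow $y\to S'y$ the colour $r(y)$. For a past $\Pi$, let $g'(\Pi)\in\Z^{\cP}$ be the sum of the colours of the arrows leaving $\Pi$ minus the sum of the colours of the arrows entering it. The arrow which ends at $y$ has colour $s(y)$. So $g'$ obeys the second rule in (\ref{eq:past}), and $g'-g$ is constant on the pasts of any given orbit.

Exactly one arrow leaves $\Pi'(b)$, none enters it, and the colour of that arrow is $r(b)$. Thus $g'(\Pi'(b))=r(b)$. On the other hand, $\Pi'(b)$ differs from $\Pi(b)$ by finitely many closed walks, so $g(\Pi'(b))=g(\Pi(b))=r(b)$. Hence $g'=g$. On half-lines this equality says that $F^S_{S'}(P)=G1_P$ for all $P\in\cP$. \ep

\section{From Coboundaries to Crossed Products}\label{sec:suf}

Let $(X,S)$ be a system, and let $v\in A_S$ be the canonical unitary. If $\varphi\in[[S]]$ equals $S^n$ on the clopen set $P_n$, put $u_\varphi=\sum_nv^n1_{P_n}$. The map $\varphi\mapsto u_\varphi$ is a homomorphism into the unitary group of $A_S$, and $u_\varphi fu_\varphi^*=f\circ\varphi^{-1}$. Flows in the next two statements refer to $S$.

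\begin{lemma}\label{lem:two}
Let $\rho\in[[S]]$ be the identity outside a clopen set $D$, and suppose that $F_\rho(D)=0$. Then $u_\rho1_D$ is joined to $1_D$ by a $2\pi$-Lipschitz path of unitaries of $1_DA_S1_D$, defined on $[0,1]$.
\end{lemma}
\pf Suppose that $\rho$ moves points by at most $m$ steps. Take a section $B$ with return times greater than $4m$. For $b\in B$, equally many arrows of $\rho$ cross the gap after $b$ in each direction. Pair the starting points of the rightward arrows with those of the leftward arrows, in order. Let $\iota\in[[S]]$ be the involution which exchanges all these pairs.

No arrow of $\rho\iota$ crosses any of these gaps. So $\rho\iota$ permutes each of the segments between them, and it has finite order. Both $\iota$ and $\rho\iota$ are the identity outside $D$. Hence $u_\rho1_D$ is a product of two unitaries of finite order in the corner $1_DA_S1_D$. Each of them equals $e^{ia}$ for a self-adjoint element $a$ of the corner with $\|a\|\leq\pi$. \ep

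\begin{proposition}\label{prop:uni}
Let $(X,T)$ be a system, $\cP$ a clopen partition and $\epsilon>0$. There is a clopen partition $\cQ$ with the following property. Let $S$ be any aperiodic homeomorphism of $X$, and let $S_1,S_2\in[[S]]$ satisfy
$$S_1Q=S_2Q=TQ,\qquad F_{S_1}(Q)=F_{S_2}(Q)\qquad\mbox{for all }Q\in\cQ.$$
Then there is a unitary $z\in A_S$ which commutes with $1_P$ for all $P\in\cP$ and satisfies $\|zu_{S_1}z^*-u_{S_2}\|<\epsilon$.
\end{proposition}
\pf (1) Take $N\geq2$ with $2\pi/(N-1)<\epsilon$. By Lemma \ref{lem:sec}, there is a Kakutani--Rokhlin partition $\{T^iB_c:0\leq i<h_c\}$ which refines $\cP$ and has all heights $h_c\geq N$. Put $B_{cd}=B_c\cap T^{-h_c}B_d$, and let $\cQ$ consist of the non-empty sets $T^iB_{cd}$, $0\leq i<h_c$. By hypothesis, $S_j^iB_{cd}=T^iB_{cd}$ for $j=1,2$ and $0\leq i\leq h_c$.

(2) Define $\gamma\in[[S]]$ by $\gamma=S_2^iS_1^{-i}$ on $T^iB_c$. It preserves every atom of $\cQ$ and is the identity on the bases $B_c$. By (\ref{eq:flow}),
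$$F_\gamma(T^iB_{cd})=\sum_{l<i}\big(F_{S_2}(T^lB_{cd})-F_{S_1}(T^lB_{cd})\big)=0.$$

Put $S_3=\gamma S_1\gamma^{-1}$. Then $S_3=S_2$ outside the top levels of the towers. On an atom $Q$ of $\cQ$ in a top level, $S_3=S_1\gamma^{-1}$. So $S_3Q=TQ$ and $F_{S_3}(Q)=F_{S_1}(Q)=F_{S_2}(Q)$.

It follows that $\rho=S_2S_3^{-1}$ is the identity outside the bases. For each top atom $Q$, it preserves $TQ$, and $F_\rho(TQ)=0$. Each base $B_d$ is a union of such sets $TQ$. Hence $\rho B_d=B_d$ and $F_\rho(B_d)=0$.

(3) Apply Lemma \ref{lem:two} to the map which equals $\rho$ on $B_d$ and the identity elsewhere. We get a path $w_d(t)$ with $w_d(0)=u_\rho1_{B_d}$ and $w_d(1)=1_{B_d}$. Put
$$z_0=\sum_d\sum_{i=0}^{h_d-1}u_{S_2}^i\,w_d\Big(\frac{i}{h_d-1}\Big)\,u_{S_2}^{-i}.$$
This unitary commutes with the projections onto the levels $T^iB_d$. It equals $u_\rho$ on the bases and $1$ on the top levels.

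On the top levels, therefore, $z_0u_{S_3}z_0^*$ equals $u_\rho u_{S_3}=u_{S_2}$. On any other level $T^iB_d$ it equals
$$u_{S_2}^{i+1}\,w_d\Big(\frac{i+1}{h_d-1}\Big)\,w_d\Big(\frac{i}{h_d-1}\Big)^*u_{S_2}^{-i},$$
which is within $2\pi/(N-1)$ of $u_{S_2}1_{T^iB_d}$. The errors on different levels have orthogonal domains and orthogonal ranges. Thus $\|z_0u_{S_3}z_0^*-u_{S_2}\|<\epsilon$, and $z=z_0u_\gamma$ is as required. \ep

We recall Elliott's intertwining argument in the form of \cite[Corollary 2.3.4]{Ro}. Let $\phi:A\to B$ and $\psi:B\to A$ be unital $*$-homomorphisms between separable unital $C^*$-algebras. If $\psi\phi$ and $\phi\psi$ are pointwise limits of inner automorphisms, then $\phi$ is approximately unitarily equivalent to an isomorphism.

\begin{theorem}\label{thm:suf}
Let $(h,G)$ be a coboundary equivalence from $(X,T)$ to $(Y,S)$. Then there is an isomorphism $\Phi:A_T\to A_S$ such that $\Phi(1_P)$ is unitarily equivalent to $1_{hP}$ for every clopen set $P$.
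\end{theorem}
\pf By Lemma \ref{lem:sign} we may assume that $G1=1$. We identify $Y$ with $X$ by means of $h$.

(1) {\it A homomorphism.} Let $\cP_n$ be a refining sequence of clopen partitions which generates the topology. Choose a refining sequence $\cQ_n$ such that $\cQ_n$ refines both $\cP_n$ and the partition given by Proposition \ref{prop:uni} for $T$, $\cP_n$ and $2^{-n}$. Let $S_n\in[[S]]$ be given by Theorem \ref{thm:app} for $\cQ_n$. For every clopen set $Q$ and all large $n$,
\begin{equation}\label{eq:Sn}
S_nQ=TQ,\qquad F^S_{S_n}(Q)=G1_Q.
\end{equation}

Proposition \ref{prop:uni} gives unitaries $z_n\in A_S$ which commute with the atoms of $\cP_n$ and satisfy $\|z_nu_{S_{n+1}}z_n^*-u_{S_n}\|<2^{-n}$. Put $Z_n=z_1\cdots z_{n-1}$. The sequence $Z_nu_{S_n}Z_n^*$ is Cauchy. For each clopen set $P$, the sequence $Z_n1_PZ_n^*$ is eventually constant. By (\ref{eq:Sn}), the limits form a covariant pair for $T$. So there is a unital $*$-homomorphism $\phi:A_T\to A_S$ with
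$$\phi(u)=\lim_nZ_nu_{S_n}Z_n^*,\qquad\phi(f)=\lim_nZ_nfZ_n^*\quad(f\in C(X)).$$

(2) {\it Its values on the full group.} Let $\tau\in[[T]]$ equal $T^j$ on the clopen set $P_j$. Let $\tau_n$ equal $S_n^j$ on $P_j$. For large $n$ we have $S_n^jP_j=T^jP_j$, so $\tau_n\in[[S]]$. Moreover,
\begin{equation}\label{eq:tau}
\phi(u_\tau)=\lim_nZ_nu_{\tau_n}Z_n^*,\qquad\tau_nQ=\tau Q,\qquad F^S_{\tau_n}(Q)=G(F^T_\tau(Q)),
\end{equation}
where the last two identities hold for each clopen set $Q$ once $n$ is large. To check the last one, we may take $Q\subseteq P_j$. If $j\geq0$, both sides equal $\sum_{0\leq i<j}G1_{T^iQ}$, by (\ref{eq:flow}) and (\ref{eq:Sn}). If $j<0$, both sides equal $-\sum_{j\leq i<0}G1_{T^iQ}$.

The same construction, applied to $G^{-1}$, gives $\psi:A_S\to A_T$ with the analogous properties.

(3) {\it The compositions.} Fix a clopen partition $\cP$ and $\epsilon>0$. Let $\cQ$ be given by Proposition \ref{prop:uni} for $T$, $\cP$ and $\epsilon$. Choose $n$ so large that (\ref{eq:Sn}) holds for all $Q\in\cQ$ and
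$$\phi(1_P)=Z_n1_PZ_n^*\quad(P\in\cP),\qquad\|\phi(u)-Z_nu_{S_n}Z_n^*\|<\epsilon.$$

Apply the analogue of (\ref{eq:tau}) for $\psi$ to the element $S_n\in[[S]]$. We obtain a unitary $Z'\in A_T$ and $\tau\in[[T]]$ such that
$$\psi(1_P)=Z'1_PZ'^*\quad(P\in\cP),\qquad\|\psi(u_{S_n})-Z'u_\tau Z'^*\|<\epsilon,$$
and, for every $Q\in\cQ$,
$$\tau Q=S_nQ=TQ,\qquad F^T_\tau(Q)=G^{-1}(F^S_{S_n}(Q))=1_Q=F^T_T(Q).$$

Proposition \ref{prop:uni} now applies to the pair $\tau,T\in[[T]]$. It gives a unitary $z\in A_T$ which commutes with the atoms of $\cP$ and satisfies $\|zu_\tau z^*-u\|<\epsilon$. With $W=\psi(Z_n)Z'z^*$ we have
$$\psi\phi(1_P)=W1_PW^*\quad(P\in\cP),\qquad\|\psi\phi(u)-WuW^*\|<3\epsilon.$$
Thus $\psi\phi$ is a pointwise limit of inner automorphisms. By symmetry, so is $\phi\psi$.

The intertwining argument gives an isomorphism $\Phi$ which is approximately unitarily equivalent to $\phi$. Close projections are unitarily equivalent, so $\Phi(1_P)$ is unitarily equivalent to $1_P$. \ep

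Theorems \ref{thm:nec} and \ref{thm:suf} together prove Theorem \ref{thm:A}.

\section{Type Monoids vs.\ Crossed Products}\label{sec:fin}

\subsection{Systems with finitely many invariant clopen sets}

\noindent{\bf Proof of Theorem \ref{thm:B}.} The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. By Lemma \ref{lem:proj}, the positive cone of $K_0(I_U)$ is that of $K^0(U)$. The sets $U(K)$ with $K$ clopen are exactly the compact elements of the lattice of invariant open sets.

Let $U=U(K)$. Call $x\in K^0(U)$ an {\it order unit} if $x\geq0$ and every element is dominated by a multiple of $x$. If $f\geq0$ and $U(f)=U$, then $[f]$ is an order unit. Conversely, a multiple of an order unit dominates $[1_K]$, so an order unit has positive integral for every non-zero invariant Radon measure on $U$. By Lemma \ref{lem:pos}, it is the class of such an $f$.

By Corollary \ref{cor:type}, $V(T)$ is therefore the monoid of pairs $(U,x)$, where $U$ is a compact element of the lattice and $x$ is an order unit of $K^0(U)$. The sum of $(U,x)$ and $(U',x')$ is computed in $K^0(U\cup U')$. This description uses only the data in (2).

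$(3)\Rightarrow(4)$. Let $\theta$ be the isomorphism. The second part of Corollary \ref{cor:type}, applied alternately in $X$ and in $Y$, gives a homeomorphism $h$ with $[1_{hP}]=\theta[1_P]$ for all clopen sets $P$. An open set $U$ is invariant exactly when $P\subseteq U$ and $1_P\sim1_{P'}$ imply $P'\subseteq U$. The group $\partial C_c(U)$ is generated by the differences $1_P-1_{P'}$ of such pairs. Hence $h$ satisfies (4).

$(4)\Rightarrow(1)$. Identify $X$ and $Y$ by means of $h$. By Theorem \ref{thm:suf}, it suffices to construct $G$. We can do this separately on each minimal non-empty invariant clopen set. So assume that the kernels of $\partial_T$ and $\partial_S$ consist of the constants. Then both operators are injective on $C_c(U)$ for every invariant open set $U\neq X$. For such $U$ we obtain automorphisms
$$G_U=\partial_S^{-1}\partial_T:C_c(U)\to C_c(U),$$
and these are compatible with inclusions.

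Suppose first that there is only one minimal set $M$, and fix $y\in M$. Let $Gf$ be the unique solution of $\partial_SGf=\partial_Tf$ with $(Gf)(y)=f(y)$. Every invariant open set $U\neq X$ misses $M$, so $G$ extends $G_U$.

Suppose now that there are distinct minimal sets $M_1$ and $M_2$. Put $U_i=X\setminus M_i$. Then
$$C(X,\Z)=C_c(U_1)+C_c(U_2),\qquad C_c(U_1)\cap C_c(U_2)=C_c(U_1\cap U_2).$$
So $G_{U_1}$ and $G_{U_2}$ have a common additive extension $G$. It extends every $G_U$, because $C_c(U)=C_c(U\cap U_1)+C_c(U\cap U_2)$.

In both cases, exchanging $T$ and $S$ gives the inverse of $G$. Thus $(\mathrm{id},G)$ is a coboundary equivalence.

$(1)\Rightarrow(5)$. Use Theorem \ref{thm:nec} and Lemma \ref{lem:sign} to obtain a coboundary equivalence with $G1=1$. Then apply Theorem \ref{thm:app} to it and to its inverse, along a generating sequence of partitions.

$(5)\Rightarrow(3)$. Identify $X$ and $Y$ by means of $h$. For each clopen set $P$ we have $TP=\gamma S\gamma^{-1}P$ for some $\gamma\in[[S]]$. So $P$ and $TP$ are equidecomposable for $S$. The same holds with $T$ and $S$ exchanged. Hence the two maps have the same relation $\sim$. \ep

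\begin{corollary}
Conditions {\rm(1)--(5)} of Theorem \ref{thm:B} are equivalent for aperiodic systems with a dense orbit, for aperiodic systems of finite topological rank, and for aperiodic substitutional systems. For substitutional systems, the invariant in {\rm(2)} is a finite diagram of groups with positive cones.
\end{corollary}
\pf A system with a dense orbit has no non-trivial invariant clopen set. Systems of the other two kinds have finitely many minimal sets \cite[Sections 4 and 5]{BKM}, and hence finitely many invariant clopen sets. A substitutional system has only finitely many closed invariant subsets \cite{BPR}. \ep

\numbered{Example}\label{ex:one}
Let $X=M_1\cup O\cup M_2$, where $M_1$ and $M_2$ are disjoint infinite minimal sets and $O$ is a single orbit with backward limit set $M_1$ and forward limit set $M_2$. Summation along $O$ identifies $K^0(O)$ with $\Z$. If $N$ is a clopen set which contains one of the minimal sets and misses the other, then $\partial1_N$ is supported in $O$ and has sum $\pm1$. So $K^0(O)$ maps to zero in every larger group, and restriction gives
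$$K^0(O\cup M_i)=K^0(M_i),\qquad K^0(X)=K^0(M_1)\oplus K^0(M_2).$$
By Theorem \ref{thm:B}, the algebra $A_T$ depends only on the unital dimension groups of $M_1$ and $M_2$, and not on the way in which $O$ approaches these sets. This algebra is infinite, since $N$ can be chosen so that $TN$ is a proper subset of $N$.

\subsection{Systems with infinitely many invariant clopen sets}

\begin{proposition}
There are two systems which satisfy conditions {\rm(2)--(4)} of Theorem \ref{thm:B} and have non-isomorphic crossed products.
\end{proposition}
\pf (1) Choose pairwise distinct odd primes $p_k,q_k$, $k\geq1$. Let $(Z_k,R_k)$ be a system as in Example \ref{ex:one}, with the $p_k$-adic odometer as $M_1$ and the $q_k$-adic odometer as $M_2$. Put $X_k=Z_k\times\{0,\dots,2^k-1\}$.

Let $X$ be the disjoint union of the clopen pieces $X_k$ and the $2$-adic integers $\Z_2$. Points $(z,j)\in X_k$ with $k\to\infty$ converge to $x\in\Z_2$ exactly when $j\to x$ in $\Z_2$. Let $T$ add $1$ on $\Z_2$, and on $X_k$ put
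$$T(z,j)=(z,j+1)\quad(j<2^k-1),\qquad T(z,2^k-1)=(R_kz,0).$$
Define $S$ in the same way, with $R_k^{-1}$ in place of $R_k$ for odd $k$.

(2) The two maps have the same invariant open sets. On each $X_k$ they have the same full group. Outside finitely many $X_k$, a locally constant function $f$ depends only on a residue modulo a fixed power of $2$, so $f\circ T^{-1}=f\circ S^{-1}$ there. Hence $T$ and $S$ have the same relation $\sim$, and the identity map satisfies (4). This also gives (2) and (3).

(3) Suppose that $(h,G)$ is a coboundary equivalence, and put $\varepsilon=G1$. The map $h$ permutes the minimal sets and induces isomorphisms between their groups $K^0$. These groups are isomorphic to $\Z[1/2]$, $\Z[1/p_k]$ and $\Z[1/q_k]$, so they are pairwise non-isomorphic. Therefore $h$ preserves each minimal set, each $X_k$, and the remaining orbit $O_k$ of $X_k$. The invariant function $\varepsilon$ takes a constant value $\varepsilon_k$ on $X_k$.

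Let $N\subseteq X_k$ be a clopen set which contains the minimal set belonging to $q_k$ and misses the one belonging to $p_k$. The sum of $\partial_T1_N$ over $O_k$ is $1$. By Definition \ref{def:cob}(ii), the function $G1_N$ vanishes on the minimal set belonging to $p_k$. For the same reason, $\varepsilon-G1_N$ vanishes on the one belonging to $q_k$. So the sum of $\partial_SG1_N$ over $O_k$ is $(-1)^k\varepsilon_k$.

By Definition \ref{def:cob}(iii) the two sums are equal, whence $\varepsilon_k=(-1)^k$. This contradicts the continuity of $\varepsilon$ on $\Z_2$. By Theorem \ref{thm:A}, the algebras $A_T$ and $A_S$ are not isomorphic. \ep

\noindent{\bf Open question.} For minimal systems, the possible values of the invariant are known from \cite{HPS}. Which commutative monoids with a distinguished element are type monoids of aperiodic systems? This is a $K$-theoretic counterpart of the question raised in \cite{BKM} about the Bratteli diagrams that carry a continuous Vershik map.

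\end{document}
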